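\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\cp}{cap}

\begin{document}
\title{On dimension-free bounds for the capacity of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The perimeters of the parallel sets of a convex body $K\subset\R^d$ give a classical upper bound for its Newtonian capacity. It is shown that this bound never exceeds the capacity by more than a factor $4$, whatever the body and the dimension. For the $p$-capacity the factor is at most $e^p$. The latter follows from a new isoperimetric inequality: a parallel set of $K$ has less than $e$ times the perimeter of any convex set which contains $K$ and has the same measure, and $e$ is best possible. Two-sided bounds with absolute constants are also obtained for the heat content of $K$ at all times, for its Riesz capacities of all orders, and for the expected capacity of its Wiener sausage in $\R^d,\,d\ge5$.
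\end{abstract}

\vskip 0.5truecm
\noindent\textbf{2020 Mathematics Subject Classification:} 31B15, 52A39, 52A40, 35K05, 60J65.\\
\textbf{Keywords}: capacity, parallel sets, Quermass integrals, heat content, Wiener sausage.

\section{Introduction \label{sec1}}

This paper concerns the extent to which the capacity of a convex set is determined by its geometry. A convex body is a compact, convex set with non-empty interior. We write $|K|$ and $P(K)$ for the measure and perimeter of $K$, $d_K$ for the distance to $K$, $K_r=\{d_K\le r\}$, $K_\infty=\R^d$, and $\omega_d$ for the measure of the closed unit ball $B$. Let $1<p<\infty$ and $0<a\le\infty$, where $a=\infty$ is allowed only if $p<d$. Put
\begin{equation*}
\cp_p(K,a)=\inf\Big\{\int_{\R^d}|Du|^p: u\in C_c^\infty(\textup{int}\,K_a),\ u\ge1 \textup{ on }K\Big\}.
\end{equation*}
The $p$-capacity of $K$ is $\cp_p(K)=\cp_p(K,\infty)$, and its Newtonian capacity is $\cp(K)=\cp_2(K)$.

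Test functions which depend only on $d_K$, also called web functions, give
\begin{equation}\label{e1}
\cp_p(K,a)\le F_p(K,a):=\Big(\int_0^aP(K_r)^{-1/(p-1)}\,dr\Big)^{1-p}.
\end{equation}
We abbreviate $F_p(K)=F_p(K,\infty)$ and $F(K)=F_2(K)$. For convex $K$ this bound goes back to P\'olya and Szeg\H{o} \cite{PSZ}, and it was studied by Crasta, Fragal\`a and Gazzola \cite{CFG}. It was extended to compact sets by van den Berg \cite{vdB} for $p=2$, and by van den Berg and Gavitone \cite{vdBG} for $1<p<d$. It is the source of the isoperimetric upper bounds in those papers.

How much is lost in \eqref{e1}? Without convexity the ratio of the two sides is unbounded: there are compact sets with $\cp(K)=0$ and $F(K)>0$ \cite[Section 4]{vdB}. For the torsion of planar convex sets the loss due to web functions is known to be bounded \cite{CFG0}. For the capacity of convex sets the available lower bounds are not comparable with $F(K)$, even for $d=3$. Those in terms of measure \cite{PSZ} or perimeter \cite{X} are of the wrong order for elongated bodies. Those in terms of pointwise curvature \cite{HPR,J} degenerate for polytopes. Comparison with the John ellipsoid, as in \cite{vdBM}, costs a factor which grows faster than exponentially in $d$.

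The Quermass integrals $W_n=W_n(K)$ are defined by Steiner's formula
\begin{equation}\label{e2}
|K_r|=\sum_{n=0}^d\binom dnW_nr^n,\qquad P(K_r)=\frac{d}{dr}|K_r|.
\end{equation}
They increase under inclusion, and by the Aleksandrov-Fenchel inequalities \cite[Chapter 7]{RS},
\begin{equation}\label{e3}
W_n^2\ge W_{n-1}W_{n+1},\quad 1\le n\le d-1.
\end{equation}
We have $W_0=|K|$ and $dW_1=P(K)$. Put $M(K)=dW_2$, which is the integral of the mean curvature if $\partial K$ is $C^2$. For $d\ge3$ let
\begin{equation*}
\Lambda(K)=\log\frac{W_2^2}{W_1W_3}\ge0.
\end{equation*}

The first theorem shows that three Quermass integrals determine the Newtonian capacity up to an absolute factor.

\begin{theorem}\label{the1} Let $K$ be a convex body in $\R^d,\,d\ge3$.
\begin{enumerate}
\item[\textup{(i)}]
\begin{equation}\label{e4}
\frac{d\,M(K)}{4+2\Lambda(K)-W_0W_2W_1^{-2}}\le\cp(K)\le F(K)\le\frac{2(d-1)M(K)}{2+\Lambda(K)}.
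\end{equation}
\item[\textup{(ii)}] In particular,
\begin{equation*}
\tfrac14F(K)\le\cp(K)\le F(K).
\end{equation*}
If $d=3$, then $\frac14$ may be replaced by $\frac58$.
\end{enumerate}
\end{theorem}

Thus the inequality $\cp(K)\le(d-2)M(K)$ of \cite[Theorem 1(iv)]{vdB} is sharp, up to an absolute factor, precisely when $\Lambda(K)$ is bounded. For $d=3$ the lower bound reads
\begin{equation*}
\cp(K)\ge 3M(K)\Big(4+2\log\frac{M(K)^2}{4\pi P(K)}-\frac{3M(K)|K|}{P(K)^2}\Big)^{-1},
\end{equation*}
with equality for a ball.

For general $p$ we show that parallel sets solve an isoperimetric problem with an obstacle, up to the factor $e$.

\begin{theorem}\label{the2} Let $d\ge2$.
\begin{enumerate}
\item[\textup{(i)}] If $K\subset L$ are non-empty, compact, convex sets in $\R^d$, and if $|L|=|K_r|$ for some $r>0$, then
\begin{equation}\label{e5}
P(K_r)<e\,P(L).
\end{equation}
No smaller constant is valid for all $d$.
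\item[\textup{(ii)}] If $K$ is a convex body in $\R^d$, then for all $p$ and $a$ as above,
\begin{equation}\label{e6}
e^{-p}F_p(K,a)\le\cp_p(K,a)\le F_p(K,a).
\end{equation}
\end{enumerate}
\end{theorem}

A factor which is exponential in $p$ cannot be avoided in \eqref{e6}. See Proposition \ref{prop2}.

The proofs of Theorems \ref{the1} and \ref{the2}(ii) use the level set method of \cite{PSZ,Maz} together with the convexity of the level sets of the capacitary function. Xiao \cite{X} combined these with the monotonicity of the perimeter. The new point is that the monotonicity of the higher Quermass integrals recovers the whole function $r\mapsto P(K_r)$.

That argument is not available for non-local energies, which we treat by means of the heat kernel $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$. For a probability measure $\mu$ let
\begin{equation*}
H_\mu(t)=\iint p_t(x-y)\,\mu(dx)\mu(dy).
\end{equation*}
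If $\mu_K$ is the uniform probability measure on $K$, then $|K|^2H_{\mu_K}(t)$ is the heat content of $K$ in $\R^d$. For $0<\alpha<d$ the Riesz capacity $C_\alpha(K)$, with kernel a multiple of $|x|^{\alpha-d}$, is given by
\begin{equation}\label{e7}
C_\alpha(K)^{-1}=\inf_\mu\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}H_\mu(t)\,dt,
\end{equation}
where the infimum is over probability measures on $K$. Note that $C_2(K)=\cp(K)$. Let $a_j=\binom djW_j/\omega_j$ be the intrinsic volume of $K$ of order $d-j$. By \eqref{e2} we have Hadwiger's formula \cite{Had} for the Wills functional,
\begin{equation}\label{e8}
\V(r):=\sum_{j=0}^da_jr^j=\int_{\R^d}e^{-\pi d_K(x)^2/r^2}\,dx.
\end{equation}

\begin{theorem}\label{the3} Let $K$ be a convex body in $\R^d$.
\begin{enumerate}
\item[\textup{(i)}] For all $t>0$,
\begin{equation}\label{e9}
\frac1{\V(\sqrt{8\pi t})}\le\inf_\mu H_\mu(t)\le H_{\mu_K}(t)\le\frac1{\V(\sqrt t/14)}.
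\end{equation}
\item[\textup{(ii)}] If $0<\alpha<d$, then
\begin{equation*}
14^{-\alpha}\le C_\alpha(K)\cdot\frac2{\Gamma(\alpha/2)}\int_0^\infty\frac{r^{\alpha-1}}{\V(r)}\,dr\le(8\pi)^{\alpha/2}.
\end{equation*}
\end{enumerate}
\end{theorem}

The constants in \eqref{e9} affect only the time scale. In contrast, estimates of reverse Brunn-Minkowski type such as \cite{BM} carry a factor $C^d$, and so give no information for small $t$. Relations between intrinsic volumes and the entropy of Gaussian convolutions appear in \cite{JA,Mou}. The idea of averaging an energy over subspaces is taken from \cite{Mat}.

Finally let $\beta$ be Brownian motion with generator $\Delta$, and let $W_t^K=\bigcup_{0\le s\le t}(\beta(s)+K)$ be the Wiener sausage. By subadditivity the limit
\begin{equation*}
c(K)=\lim_{t\to\infty}t^{-1}\E\,\cp(W_t^K)
\end{equation*}
exists. It was studied for a ball in \cite{vdBBdH}, and upper bounds were given in \cite[Section 4]{vdB}. We determine its order for every convex body.

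\begin{theorem}\label{the4} If $K$ is a convex body in $\R^d,\,d\ge5$, then
\begin{equation*}
\frac1{4e^4}\le c(K)\int_0^\infty\frac{r^2}{P(K_r)}\,dr\le4.
\end{equation*}
\end{theorem}

We do not settle the question, raised in \cite{vdBB,vdBM,vdB}, whether a ball maximises the product of capacity and torsion among convex bodies of given measure.

The paper is arranged as follows. Theorems \ref{the1} and \ref{the2} are proved in Section \ref{sec2}, Theorem \ref{the3} in Section \ref{sec3}, and Theorem \ref{the4} in Section \ref{sec4}. Section \ref{sec5} contains examples, including those which show that $e$ is optimal.

\section{Proofs of Theorems \ref{the1} and \ref{the2} \label{sec2}}

Let $K$ be a convex body. Let $u$ be the capacitary function for $\cp_p(K,a)$, extended by $1$ on $K$ and by $0$ outside $K_a$. We use the following theorem of Lewis \cite{Lew}; for $a=\infty$ see also \cite{CS}. The function $u$ is continuous. In $\textup{int}\,K_a\setminus K$ it is smooth and $p$-harmonic, with $0<u<1$ and $Du\ne0$. The sets $\{u\ge t\}$, $0<t\le1$, are convex bodies. We put $v(t)=|\{u\ge t\}|$ and $p'=p/(p-1)$.

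\begin{lemma}\label{lem1} Let $I$ be a positive, continuous function on $(|K|,|K_a|)$. Suppose that $P(L)\ge I(|L|)$ for every convex body $L\supset K$ with $|K|<|L|<|K_a|$. Then
\begin{equation}\label{e10}
t\,\cp_p(K,a)^{-1/(p-1)}\le\int_{v(t)}^{|K_a|}I(v)^{-p'}\,dv,\quad0<t\le1.
\end{equation}
\end{lemma}
\begin{proof}
Since $u$ is $p$-harmonic, the flux $\int_{\{u=s\}}|Du|^{p-1}$ does not depend on $s\in(0,1)$. By the coarea formula it equals $\cp_p(K,a)$, and $-v'(s)=\int_{\{u=s\}}|Du|^{-1}$. H\"older's inequality gives
\begin{equation*}
I(v(s))^{p'}\le P(\{u\ge s\})^{p'}\le-v'(s)\,\cp_p(K,a)^{1/(p-1)}.
\end{equation*}
Divide by $I(v(s))^{p'}$, and integrate over $0<s<t$.
\end{proof}

By \eqref{e3} every convex body $L$ satisfies
\begin{equation}\label{e11}
W_n(L)\le W_1(L)^nW_0(L)^{1-n},\quad0\le n\le d.
\end{equation}

\medskip

\noindent{\it Proof of Theorem \ref{the1}.} We omit the argument $K$ in $W_n,M$ and $\Lambda$.

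\smallskip

\noindent(i) If $L\supset K$ is a convex body, then $W_n(L)\ge W_n$. So by \eqref{e11} the hypothesis of Lemma \ref{lem1} holds with
\begin{equation*}
I(v)=d\max\big\{W_1,\,(W_2v)^{1/2},\,(W_3v^2)^{1/3}\big\}.
\end{equation*}
Let $v_1=W_1^2/W_2$ and $v_2=W_2^3/W_3^2$. By \eqref{e3} we have $W_0\le v_1\le v_2=e^{2\Lambda}v_1$. The three terms in $I$ are the largest on $(W_0,v_1)$, $(v_1,v_2)$ and $(v_2,\infty)$ respectively. Hence \eqref{e10}, with $p=2$, $a=\infty$ and $t=1$, gives
\begin{equation*}
\frac{d^2}{\cp(K)}\le\frac{v_1-W_0}{W_1^2}+\frac1{W_2}\log\frac{v_2}{v_1}+\frac3{(W_3^2v_2)^{1/3}}
=\frac1{W_2}\Big(4+2\Lambda-\frac{W_0W_2}{W_1^2}\Big).
\end{equation*}
This is the first inequality in \eqref{e4}. The second one is \eqref{e1}.

To prove the third let $x=W_3/W_2$. By \eqref{e3}, $W_n\le W_2x^{n-2}$ for $n\ge2$, while $W_1=e^{-\Lambda}W_2/x$. By \eqref{e2},
\begin{equation*}
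P(K_r)=d\sum_{n=1}^d\binom{d-1}{n-1}W_nr^{n-1}\le\frac Mx\big(e^{-\Lambda}+(1+xr)^{d-1}-1\big).
\end{equation*}
Since $(1+xr)^{d-1}\le e^{(d-1)xr}$,
\begin{equation*}
\frac{(d-1)M}{F(K)}\ge\int_0^\infty\frac{dy}{e^y-1+e^{-\Lambda}}=\frac{\Lambda}{1-e^{-\Lambda}}\ge1+\frac\Lambda2,
\end{equation*}
where the quotient is read as $1$ if $\Lambda=0$. This proves (i).

\smallskip

\noindent(ii) By (i),
\begin{equation}\label{e12}
\cp(K)\ge\frac{dM}{2(2+\Lambda)}\ge\frac14F(K).
\end{equation}
If $d=3$, then $P(K_r)=P(K)+2Mr+4\pi r^2$. Put $y=1-e^{-\Lambda}=1-4\pi P(K)M^{-2}$. Integration gives
\begin{equation*}
\frac M{F(K)}=1+\sum_{n\ge1}\frac{y^n}{2n+1},\qquad\Lambda=\sum_{n\ge1}\frac{y^n}n.
\end{equation*}
The first expression is at least $1+\Lambda/3$, since $2n+1\le3n$. It is also at least $\log2+\Lambda/2$, since $\sum_{n\ge1}(2n(2n+1))^{-1}=1-\log2$. The mean of these two bounds exceeds $\frac5{12}(2+\Lambda)$. Together with the first inequality in \eqref{e12} this gives $\cp(K)\ge\frac58F(K)$.
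\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the2}.} (i) We compare two estimates for $|K_{er}|$. By \eqref{e2} the numbers $\pi_n=\binom dnW_n(K)r^n/|K_r|$ form a probability distribution on $\{0,\dots,d\}$ with mean $rP(K_r)/|K_r|$. By Jensen's inequality,
\begin{equation*}
|K_{er}|=|K_r|\sum_{n=0}^d\pi_ne^n\ge|K_r|\exp\Big(\frac{rP(K_r)}{|K_r|}\Big).
\end{equation*}
On the other hand $K_{er}\subset L_{er}$. So by \eqref{e2} and \eqref{e11},
\begin{equation*}
|K_{er}|\le|L|\Big(1+\frac{erP(L)}{d|L|}\Big)^d<|L|\exp\Big(\frac{erP(L)}{|L|}\Big).
\end{equation*}
Since $|L|=|K_r|$ we obtain \eqref{e5}. The optimality of $e$ is Proposition \ref{prop1} below.

\smallskip

\noindent(ii) By (i) we may apply Lemma \ref{lem1} with $I$ defined by $I(|K_r|)=P(K_r)/e$. We substitute $v=|K_r|$, $dv=P(K_r)\,dr$ in \eqref{e10}. If $r(t)$ is defined by $|K_{r(t)}|=v(t)$, then
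\begin{equation}\label{e13}
t\,\cp_p(K,a)^{-1/(p-1)}\le e^{p'}\int_{r(t)}^aP(K_r)^{-1/(p-1)}\,dr.
\end{equation}
The case $t=1$, $r(1)=0$ is the lower bound in \eqref{e6}. The upper bound is \eqref{e1}, for which the test function is a multiple of $x\mapsto\int_{d_K(x)}^aP(K_r)^{-1/(p-1)}dr$ on $K_a$.
\hspace*{\fill}$\square$

\section{Heat content and Riesz capacities \label{sec3}}

Let $g_K(z)=|K\cap(K+z)|$ be the covariogram of a convex body $K$. Let $Z$ be a standard Gaussian vector in $\R^d$, and put
\begin{equation*}
\phi(\sigma)=|K|^{-2}\,\E\,g_K(\sigma Z),\quad\textup{so that}\quad H_{\mu_K}(t)=\phi(\sqrt{2t}).
\end{equation*}
For a unit vector $\theta$ and $s\ge0$, $g_K(s\theta)$ is the integral of $(\ell-s)_+$ over the lines parallel to $\theta$, where $\ell$ is the length of the chord. Hence $s\mapsto g_K(s\theta)$ is convex and non-increasing, and so is $\phi$. Moreover $\phi(0)=1/a_0$ and $\phi(\infty)=0$.

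We denote mixed volumes by $V$, and write $K[i]$ for $i$ copies of $K$. For $1\le j\le d$ let
\begin{equation*}
D(z_1,\dots,z_j)=\frac{d!}{(d-j)!}\,V\big(K[d-j],[0,z_1],\dots,[0,z_j]\big).
\end{equation*}
Suppose that $z_1,\dots,z_j$ span a $j$-dimensional subspace $E$, and let $Q$ be the projection of $K$ onto $E^\perp$. Then $D=|z_1\wedge\dots\wedge z_j|\,|Q|$, where $|Q|$ is the $(d-j)$-dimensional measure \cite[Theorem 5.3.1]{RS}.

\begin{lemma}\label{lem2} If $z_1,\dots,z_j$ are linearly independent and $w\in\R^d$, then
\begin{equation*}
\int_{\R^j}g_K\Big(w+\sum_{i=1}^j\xi_iz_i\Big)\,d\xi\le\binom{2j}j\frac{|K|^2}{D(z_1,\dots,z_j)}.
\end{equation*}
\end{lemma}
\begin{proof}
For $j=d$ this follows from $\int g_K=|K|^2$. Suppose that $n=d-j\ge1$. For $x\in E^\perp$ let $A(x)$ be the $j$-dimensional measure of $K\cap(x+E)$, and let $w'$ be the projection of $w$ onto $E^\perp$. By Fubini's theorem and Cauchy-Schwarz,
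\begin{equation*}
\int_Eg_K(w+y)\,dy=\int_{E^\perp}A(x)A(x-w')\,dx\le\int_QA^2.
\end{equation*}
Berwald's inequality \cite{Ber} states that if $f\ge0$ is concave on an $n$-dimensional convex body $Q$, then $\big(\binom{n+q}n|Q|^{-1}\int_Qf^q\big)^{1/q}$ is non-increasing in $q>0$. By Brunn's theorem we may take $f=A^{1/j}$. With $q=j$ and $q=2j$ we find
\begin{equation*}
\int_QA^2\le\binom{n+j}j^2\binom{n+2j}{2j}^{-1}\frac{|K|^2}{|Q|}\le\binom{2j}j\frac{|K|^2}{|Q|}.
\end{equation*}
The change of variable $y=\sum\xi_iz_i$ completes the proof.
\end{proof}

We wish to apply Lemma \ref{lem2} to random vectors. For independent Gaussian vectors $1/D$ need not be integrable, so we choose each $z_i$ optimally from a random plane.

\begin{lemma}\label{lem3} If $1\le j\le d$ and $\sigma>0$, then
\begin{equation}\label{e14}
a_j\Big(\frac\sigma{4\sqrt e}\Big)^j\le\frac1{2\phi(\sigma)}.
\end{equation}
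\end{lemma}
\begin{proof}
Let $Z_1,Z_1',\dots,Z_j,Z_j'$ be independent copies of $Z$.

\smallskip

\noindent(a) We choose $z_i=Z_i\cos\theta_i+Z_i'\sin\theta_i$ successively. Let $B'=(2\pi)^{-1/2}B$, and put
\begin{equation*}
D_i=\frac{d!}{(d-j)!}\,V\big(K[d-j],[0,z_1],\dots,[0,z_i],B'[j-i]\big),\quad0\le i\le j.
\end{equation*}
Then $D_0=j!\,\omega_ja_j(2\pi)^{-j/2}$ and $D_j=D(z_1,\dots,z_j)$. Suppose that $z_1,\dots,z_{i-1}$ have been chosen and that $D_{i-1}>0$. A mixed volume is the integral of the support function of one of its arguments against the mixed area measure of the others, and that measure has barycentre $0$ \cite[Section 5.1]{RS}. So there is a finite measure $m$ on the unit sphere, with total mass $|m|$, such that
\begin{equation*}
D_i=\int|z_i\cdot\nu|\,m(d\nu),\qquad D_{i-1}=(2/\pi)^{1/2}|m|.
\end{equation*}
Let $\theta_i$ be the least angle in $[0,2\pi]$ which maximises $D_i$. The maximum is at least the average over all angles. Hence
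\begin{equation*}
D_i\ge\frac2\pi\int R_\nu\,m(d\nu),\qquad R_\nu=\big((Z_i\cdot\nu)^2+(Z_i'\cdot\nu)^2\big)^{1/2}.
\end{equation*}
Since $\E R_\nu^{-1}=(\pi/2)^{1/2}$, Jensen's inequality shows that the expectation of $D_i^{-1}$ with respect to $Z_i,Z_i'$ is at most $\frac\pi2D_{i-1}^{-1}$. Therefore
\begin{equation}\label{e15}
\E D_j^{-1}\le(\pi/2)^jD_0^{-1}.
\end{equation}
In particular $z_1,\dots,z_j$ are linearly independent almost surely.

\smallskip

\noindent(b) Let $(\eta_i,\eta_i')$, $1\le i\le j$, be uniform on the unit disc, and independent of each other and of the Gaussian vectors. Put $Y=\sum_i(\eta_iZ_i+\eta_i'Z_i')$ and $\tau=\sigma/\sqrt j$. Given the $\eta$'s, $Y$ has the law of $\lambda Z$ for some $\lambda\le\sqrt j$. Since $g_K$ is non-increasing along rays,
\begin{equation}\label{e16}
\E\,g_K(\sigma Z)\le\E\,g_K(\tau Y).
\end{equation}
Now condition on the Gaussian vectors instead. By the rotation invariance of the disc, $Y$ has the law of $\sum_i(\eta_iz_i+\eta_i'z_i')$, where $z_i'=Z_i'\cos\theta_i-Z_i\sin\theta_i$. The density of $(\eta_i,\eta_i')$ is at most $\pi^{-1}$ times the indicator function of $\R\times[-1,1]$. So by Lemma \ref{lem2} the conditional expectation of $g_K(\tau Y)$ is at most
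\begin{equation*}
\Big(\frac2{\pi\tau}\Big)^j\binom{2j}j\frac{|K|^2}{D_j}.
\end{equation*}
Together with \eqref{e15} and \eqref{e16} this gives
\begin{equation*}
a_j\sigma^j\phi(\sigma)\le\binom{2j}j\frac{(2j)^{j/2}\,\Gamma(1+j/2)}{j!}.
\end{equation*}
The binomial coefficient is at most $4^j/2$. By Stirling's formula the fraction is at most $2^{-1/2}e^{1/(6j)}e^{j/2}\le e^{j/2}$. This implies \eqref{e14}.
\end{proof}

\noindent{\it Proof of Theorem \ref{the3}.} In step (a) we prove the upper bound in \eqref{e9}, and in step (b) the lower bound.

\smallskip

\noindent(a) Let $\sigma=\sqrt{2t}$ and $r=\sigma/(4\sqrt e)$. Since $r/3\ge\sqrt t/14$, it suffices to show that $\V(r/3)\le1/\phi(\sigma)$. If $\phi(\sigma)\le1/(2a_0)$, then by \eqref{e14},
\begin{equation*}
\V(r/3)\le\frac1{2\phi(\sigma)}\sum_{j\ge0}3^{-j}\le\frac1{\phi(\sigma)}.
\end{equation*}
Otherwise choose $\sigma_0>\sigma$ with $\phi(\sigma_0)=1/(2a_0)$, and put $\lambda=\sigma/\sigma_0$. By \eqref{e14} at $\sigma_0$ we have $a_jr^j\le\lambda a_0$ for $j\ge1$. Hence $\V(r/3)\le a_0(1+\lambda/2)$. By convexity $\phi(\sigma)\le(1-\lambda/2)/a_0$, and again $\V(r/3)\phi(\sigma)\le1$.

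\smallskip

\noindent(b) Let $\mu$ be a probability measure on $K$. Put $\rho_s=p_{s/2}*\mu$ and $h(s)=-\int\rho_s\log\rho_s$. By the semigroup property and Jensen's inequality,
\begin{equation}\label{e17}
H_\mu(t)=\int\rho_t^2\ge e^{-h(t)}.
\end{equation}
We have $D\log\rho_s(x)=(b(x)-x)/s$, where $b(x)$ is a weighted average of points of $K$. Since $K$ is convex, $b(x)\in K$, and so $|D\log\rho_s|\ge d_K/s$. Differentiating $h$ and using the heat equation gives
\begin{equation*}
h'(s)=\frac12\int|D\log\rho_s|^2\rho_s\ge\frac1{2s^2}\int d_K^2\,\rho_s.
\end{equation*}
Let $S(s)=\int e^{-d_K^2/(2s)}=\V(\sqrt{2\pi s})$. The relative entropy of $\rho_s$ with respect to the probability density $e^{-d_K^2/(4s)}/S(2s)$ is non-negative. Hence
\begin{equation*}
h(s)\le\log S(2s)+\frac1{4s}\int d_K^2\,\rho_s\le\log S(2s)+\frac s2h'(s).
\end{equation*}
That is, $(s^{-2}h(s))'\ge-2s^{-3}\log S(2s)$. Since $h(s)=O(\log s)$ as $s\to\infty$, integration gives
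\begin{equation*}
h(t)\le\int_t^\infty\frac{2t^2}{s^3}\log S(2s)\,ds.
\end{equation*}
Here $2t^2s^{-3}$ is a probability density on $(t,\infty)$ with mean $2t$. The function $(x,s)\mapsto d_K(x)^2/s$ is convex, so $\log S$ is concave by Pr\'ekopa's theorem \cite{Pre}. By Jensen's inequality $h(t)\le\log S(4t)$. With \eqref{e17} this proves (i).

\smallskip

Assertion (ii) follows by inserting \eqref{e9} in \eqref{e7} and changing variables.
\hspace*{\fill}$\square$

\section{The Wiener sausage \label{sec4}}

\noindent{\it Proof of Theorem \ref{the4}.} Let
\begin{equation*}
g(r)=\int_r^\infty\frac{ds}{P(K_s)},\qquad N=\int_0^\infty rg(r)\,dr=\frac12\int_0^\infty\frac{r^2}{P(K_r)}\,dr.
\end{equation*}
Since $d\ge5$, $N$ is finite. We have to show that $(8e^4N)^{-1}\le c(K)\le2/N$.

\smallskip

\noindent(a) For the upper bound we use parallel sets of the sausage, as in \cite{vdB}. Fix $R>0$, and put $N_R=\int_0^Rrg(r)\,dr$. Define $f$ by $f=0$ on $[R,\infty)$ and $f'(r)=-N_R^{-1}\int_r^Rg$ on $[0,R]$. Then $f(0)=1$. For any non-empty compact set $A$ the test function $f(d_A)$ gives
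\begin{equation*}
\cp(A)\le\int_{\R^d}f'(d_A)^2=\frac2{N_R}\int_0^R|A_r|\,|f'(r)|\,g(r)\,dr.
\end{equation*}
Take $A=W_t^K$, so that $A_r=W_t^{K_r}$. Spitzer's theorem \cite{Sp} states that $t^{-1}\E|W_t^{K_r}|\to\cp(K_r)$ as $t\to\infty$. By \eqref{e1}, $\cp(K_r)\le1/g(r)$. Since $W_t^{K_r}\subset W_t^{K_R}$, dominated convergence gives
\begin{equation*}
c(K)\le\frac2{N_R}\int_0^R|f'(r)|\,dr=\frac2{N_R}.
\end{equation*}
Now let $R\to\infty$.

\smallskip

\noindent(b) Let $\mu$ be the equilibrium probability measure of $K$, and let $U=u/\cp(K)$ be its Newtonian potential. The image of $t^{-1}ds\,\mu(dy)$ under $(s,y)\mapsto\beta(s)+y$ is a probability measure on $W_t^K$. Its expected Newtonian energy is
\begin{equation*}
\frac1{t^2}\int_0^t\!\!\int_0^t\!\!\int_{|s-s'|}^\infty H_\mu(\tau)\,d\tau\,ds\,ds'\le\frac2t\int_0^\infty\tau H_\mu(\tau)\,d\tau=\frac2t\int_{\R^d}U^2.
\end{equation*}
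By \eqref{e7} with $\alpha=2$ and Jensen's inequality,
\begin{equation}\label{e18}
c(K)\ge\Big(2\int_{\R^d}U^2\Big)^{-1}.
\end{equation}
Inequality \eqref{e13}, with $p=2$ and $a=\infty$, is a comparison of Talenti type \cite{Tal}. It implies that $|\{U\ge\lambda\}|\le|\{e^2g(d_K)\ge\lambda\}|$ for all $\lambda>0$. Put $x=P(K)/|K|$. Since $|K_r|\le|K|+rP(K_r)$ and $P(K_r)\ge P(K)$,
\begin{equation}\label{e19}
e^{-4}\int_{\R^d}U^2\le\int_{\R^d}g(d_K)^2=2\int_0^\infty\frac{|K_r|}{P(K_r)}\,g(r)\,dr\le2N+\frac2x\int_0^\infty g(r)\,dr.
\end{equation}
By the Brunn-Minkowski inequality $r\mapsto\log|K_r|$ is concave. Hence
\begin{equation*}
\frac d{dr}\log P(K_r)\le\frac{P(K_r)}{|K_r|}\le x.
\end{equation*}
It follows that $g(s+r)\ge e^{-xr}g(s)$, and that
\begin{equation*}
N=\int_0^\infty\!\!\int_0^\infty g(s+r)\,dr\,ds\ge\frac1x\int_0^\infty g(s)\,ds.
\end{equation*}
So the right-hand side of \eqref{e19} is at most $4N$, and \eqref{e18} completes the proof.
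\hspace*{\fill}$\square$

\section{Examples and Optimality \label{sec5}}

For the unit cube $K=[0,1]^d$ we have $W_n=\omega_n$ and $\Lambda(K)=\log(3\pi/8)$. Theorem \ref{the1} gives
\begin{equation*}
0.88\,d^2\le\cp([0,1]^d)\le2.91\,d^2,\quad d\ge3.
\end{equation*}
The lower bounds in terms of measure \cite{PSZ} and perimeter \cite{X} are of order $d$ and $d^{3/2}$ respectively.

The cube also shows that the convexity of $L$ is essential in Theorem \ref{the2}(i). Fix $\tau>0$, and let $r=\tau/d$. As $d\to\infty$, $|K_r|$ remains bounded, and $P(K_r)/d\to\sum_{n\ge1}\omega_n\tau^{n-1}/(n-1)!$. If $L$ is the disjoint union of $K$ and a ball with measure $|K_r|-1$, then $P(L)/d\to2$. So $P(K_r)/P(L)$ can be arbitrarily large.

The remaining examples are thin double cones. Let $d=k+j$, and for $\varepsilon>0$ put
\begin{equation*}
L^\varepsilon=\{(x,y)\in\R^k\times\R^j:|x|\le1,\ |y|\le\varepsilon\varphi(x)\},\qquad\varphi(x)=(1-|x|)_+.
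\end{equation*}
We shall use the moments
\begin{equation*}
\mu_i=\frac1{\omega_k}\int_{\R^k}\varphi^i=\binom{k+i}i^{-1},\quad i\ge1.
\end{equation*}

\begin{proposition}\label{prop1} The constant $e$ in \eqref{e5} cannot be replaced by a smaller constant independent of $d$.
\end{proposition}
\begin{proof}
Let $K=\{(x,0):|x|\le1\}\subset L^\varepsilon$. We have $|L^\varepsilon|=\omega_k\omega_j\mu_j\varepsilon^j$. All tangent hyperplanes of $L^\varepsilon$ are at distance $\varepsilon(1+\varepsilon^2)^{-1/2}$ from the origin. Hence $P(L^\varepsilon)\sim d|L^\varepsilon|/\varepsilon$ as $\varepsilon\downarrow0$. By \eqref{e2}, $|K_r|\sim\omega_k\omega_jr^j$ and $P(K_r)\sim j|K_r|/r$ as $r\downarrow0$. If $|K_r|=|L^\varepsilon|$, then $r\sim\mu_j^{1/j}\varepsilon$, and
\begin{equation*}
\lim_{\varepsilon\downarrow0}\frac{P(K_r)}{P(L^\varepsilon)}=\frac jd\binom dj^{1/j}.
\end{equation*}
As $d\to\infty$ this tends to $j(j!)^{-1/j}$, which tends to $e$ as $j\to\infty$.
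\end{proof}

\begin{proposition}\label{prop2} If $p\ge2$ is an integer, then
\begin{equation*}
\inf\Big\{\frac{\cp_p(K)}{F_p(K)}:K\textup{ a convex body in }\R^d,\ d>p\Big\}\le(2p-1)(0.85)^{p-1}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $m=p-1$, $j=2m+1$, $b=\binom{2m}m$ and $\kappa=j\omega_j\omega_k$. The unit ball of $\R^j$ has $p$-capacity $j\omega_j$. Given $\delta>0$, choose $w\in C_c^\infty(\R^j)$ with $w\ge1$ on that ball and $\int|Dw|^p\le j\omega_j+\delta$. Choose a cut-off function $\chi$ on $\R^k$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge1+\delta$. Consider the Lipschitz test function
\begin{equation*}
(x,y)\mapsto\chi(x)\,w\Big(\frac y{\varepsilon(\varphi(x)+\delta)}\Big).
\end{equation*}
Its gradient in $x$ is bounded uniformly in $\varepsilon$, and its support has measure $O(\varepsilon^j)$. So only the gradient in $y$ contributes to the leading order $\varepsilon^{j-p}=\varepsilon^m$. Letting $\varepsilon\downarrow0$ and then $\delta\downarrow0$ gives
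\begin{equation}\label{e20}
\limsup_{\varepsilon\downarrow0}\varepsilon^{-m}\cp_p(L^\varepsilon)\le\kappa\mu_m.
\end{equation}

The parallel set $(L^\varepsilon)_{\varepsilon s}$ contains the convex set $\{|x|\le1,\ |y|\le\varepsilon(\varphi(x)+s)\}$. Hence
\begin{equation*}
P\big((L^\varepsilon)_{\varepsilon s}\big)\ge j\omega_j\varepsilon^{2m}\int_{\{|x|\le1\}}(\varphi+s)^{2m}\ge\kappa\varepsilon^{2m}\max\{\mu_{2m},\,b\mu_ms^m,\,s^{2m}\}.
\end{equation*}
Put $\gamma=b^2\mu_m^2/\mu_{2m}$. Then $\gamma\to b$ as $k\to\infty$, and so $\gamma\ge1$ for large $k$. For such $k$,
\begin{equation*}
\int_0^\infty\max\{\mu_{2m},\,b\mu_ms^m,\,s^{2m}\}^{-1/m}\,ds=(b\mu_m)^{-1/m}\big(2+m^{-1}\log\gamma\big).
\end{equation*}
Therefore $F_p(L^\varepsilon)\ge\varepsilon^m\kappa b\mu_m(2+m^{-1}\log\gamma)^{-m}$. We combine this with \eqref{e20}, and let $k\to\infty$. Since $4^m/(2m+1)\le b\le4^m$, the infimum is at most
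\begin{equation*}
\frac{(2+m^{-1}\log b)^m}b\le(2m+1)\Big(\frac{2+\log4}4\Big)^m.
\end{equation*}
The assertion follows as $(2+\log4)/4<0.85$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB} M. van den Berg, On some isoperimetric inequalities for the Newtonian capacity. arXiv preprint (2023), version of 7 May 2024.

\bibitem{vdBBdH} M. van den Berg, E. Bolthausen, F. den Hollander, Torsional rigidity for regions with a Brownian boundary. Potential Anal. 48 (2018), 375--403.

\bibitem{vdBB} M. van den Berg, G. Buttazzo, On capacity and torsional rigidity. Bull. Lond. Math. Soc. 53 (2021), 347--359.

\bibitem{vdBG} M. van den Berg, N. Gavitone, On functionals involving the $p$-capacity and the $q$-torsional rigidity. arXiv:2412.06563.

\bibitem{vdBM} M. van den Berg, A. Malchiodi, On some variational problems involving capacity, torsional rigidity, perimeter and measure. arXiv:2109.04915.

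\bibitem{Ber} L. Berwald, Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen. Acta Math. 79 (1947), 17--37.

\bibitem{BM} S. Bobkov, M. Madiman, Reverse Brunn-Minkowski and reverse entropy power inequalities for convex measures. J. Funct. Anal. 262 (2012), 3309--3339.

\bibitem{CS} A. Colesanti, P. Salani, The Brunn-Minkowski inequality for $p$-capacity of convex bodies. Math. Ann. 327 (2003), 459--479.

\bibitem{CFG0} G. Crasta, I. Fragal\`a, F. Gazzola, A sharp upper bound for the torsional rigidity of rods by means of web functions. Arch. Ration. Mech. Anal. 164 (2002), 189--211.

\bibitem{CFG} G. Crasta, I. Fragal\`a, F. Gazzola, On a long-standing conjecture by P\'olya-Szeg\"o and related topics. Z. Angew. Math. Phys. 56 (2005), 763--782.

\bibitem{Had} H. Hadwiger, Das Wills'sche Funktional. Monatsh. Math. 79 (1975), 213--221.

\bibitem{HPR} A. Hurtado, V. Palmer, M. Ritor\'e, Comparison results for capacity. arXiv:1012.0487.

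\bibitem{J} X. Jin, Curvature-based bounds for $p$-capacity and capacity--area inequalities. arXiv:2610.07564.

\bibitem{JA} V. Jog, V. Anantharam, A geometric analysis of the AWGN channel with a $(\sigma,\rho)$-power constraint. arXiv:1504.05182.

\bibitem{Lew} J. L. Lewis, Capacitary functions in convex rings. Arch. Rational Mech. Anal. 66 (1977), 201--224.

\bibitem{Mat} P. Mattila, Orthogonal projections, Riesz capacities, and Minkowski content. Indiana Univ. Math. J. 39 (1990), 185--198.

\bibitem{Maz} V. Maz'ya, Sobolev Spaces, second edition. Springer, Heidelberg, 2011.

\bibitem{Mou} J. Mourtada, Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

\bibitem{PSZ} G. P\'olya, G. Szeg\H{o}, Isoperimetric Inequalities in Mathematical Physics. Princeton University Press, Princeton, 1951.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34 (1973), 335--343.

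\bibitem{RS} R. Schneider, Convex Bodies: The Brunn-Minkowski Theory, second edition. Cambridge University Press, Cambridge, 2014.

\bibitem{Sp} F. Spitzer, Electrostatic capacity, heat flow, and Brownian motion. Z. Wahrscheinlichkeitstheorie verw. Gebiete 3 (1964), 110--121.

\bibitem{Tal} G. Talenti, Elliptic equations and rearrangements. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{X} J. Xiao, $p$-capacity vs surface-area. Adv. Math. 308 (2017), 1318--1336.

\end{thebibliography}

\end{document}
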